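\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\zza}{\textup{\textbf{ZigZag}}}
\newcommand{\bal}{\textup{\textbf{Balance}}}
\newcommand{\zig}{\textup{\textsc{zig}}}
\newcommand{\zag}{\textup{\textsc{zag}}}
\newcommand{\zigzag}{\textup{\textsc{zigzag}}}

\title{A Short and Tight Analysis of\\ Distortion-Oblivious Flow Time Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online minimization of total flow time on one machine, where processing times are known only up to an unknown distortion $\mu$.
Azar, Leonardi and Touitou (SODA 2022) proved that their \zza{} algorithm is $O(\mu\log\mu)$-competitive.
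Gupta, Kumar, Panigrahi and Wang (SODA 2026) reached the optimal ratio $O(\mu)$ with another algorithm, \bal{}, which they analyzed by dual fitting on a modified instance.

We give an elementary proof, under two pages long, that the unmodified \zza{} algorithm is $(20\mu+2)$-competitive.
This reproves the theorem of Azar et al.\ and removes its logarithmic factor.
The proof applies one volume inequality three times and sums a geometric series; it uses no linear program and no modified instance.
The same argument shows that \bal{} is $(16\mu+4)$-competitive.
\end{abstract}

\section{Introduction}

A single machine receives jobs over time and may preempt them freely.
A scheduler that does not know the future arrivals wishes to minimize the \emph{total flow time}: the time from release to completion, summed over all jobs.

\paragraph{The classic setting.}
If every job reveals its processing time on arrival, then running the job with the shortest remaining processing time is optimal~\cite{Sch68}.
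If nothing is revealed, no constant competitive ratio is possible~\cite{MPT94}.

\paragraph{The robust model.}
Between these extremes lies the model of Azar, Leonardi and Touitou~\cite{ALT21}, where each job arrives with an estimate of its processing time.
The quality of the estimates is measured by the \emph{distortion} $\mu$, the worst underestimation factor times the worst overestimation factor.

\paragraph{Distortion-oblivious algorithms.}
An algorithm is \emph{distortion-oblivious} if its competitive ratio is bounded in terms of $\mu$ although it is told nothing about $\mu$.
The main theorem of~\cite{ALT22} is that the deterministic algorithm \zza{} has this property, with ratio $O(\mu\log\mu)$.
The same paper proves a lower bound of $\Omega(\mu)$, even for randomized algorithms.
Gupta, Kumar, Panigrahi and Wang~\cite{GKPW26} later matched the lower bound with a different algorithm, \bal{}.

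\subsection{Our Results}

We give a simpler proof of the main theorem of~\cite{ALT22}, which also yields a stronger bound.
\begin{enumerate}
\item For every $\mu$, \zza{} is $(20\mu+2)$-competitive on inputs of distortion $\mu$, with both underestimations and overestimations allowed (Theorem~\ref{thm:main}).
Thus \zza{} is itself optimal up to a constant factor, which to our knowledge had not been shown.
\item The same proof shows that \bal{} is $(16\mu+4)$-competitive (Theorem~\ref{thm:bal}).
This recovers the $O(\mu)$ bound of~\cite{GKPW26}.
\end{enumerate}
Both proofs are self-contained.

\subsection{Our Techniques}

As usual, we group jobs into classes by their estimates, fix a time $t$, and count the algorithm's \emph{full} jobs, meaning those it has not started.
Let the \emph{lag} $D_i$ be the total size of the full jobs of class at most $i$, minus the total size of the optimum's pending jobs of class at most $i$.
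Counting the full jobs amounts to bounding $\sum_i D_i/2^i$.

The analysis in~\cite{ALT22} bounds a sum of this kind term by term, and pays $O(\mu)$ jobs for each class in which the algorithm is ``far behind''.
It must then count these classes.
To do so, it sparsifies them to distance $\Theta(\log\mu)$ and finds a pending job near each one.
From four such jobs it obtains a full job, and from the full job, by a case analysis on its release time, a pending job of the optimum.

We do not count these classes at all.
Our main observation (Lemma~\ref{lem:key}) is that once the lag is positive at some class $i$, it stays bounded by the size of \emph{one job of class at most $i$}, up to the next class in which the optimum has a pending job.
Over that stretch the terms $D_j/2^j$ are dominated by a geometric series, so the whole stretch costs $O(\mu)$ jobs, however long it is.

What makes this work is that the lag ignores jobs the algorithm has started.
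When \zza{} runs a job $q$ in preference to a job $g$ of lower class, these are the only two pending jobs below the next started job.
Once $q$ is left out of the accounting, only $g$ remains.

\subsection{Related Work}

The algorithm we analyze is from~\cite{ALT22}, and so are two ingredients of the proof, which we reprove.
One is the bound on the number of partial jobs (Proposition~3.11 in the arXiv version).
The other is that the algorithm is not behind in the classes below a \zig{} job, applied to the parent of a \zag{} job (Propositions~3.19 and~3.20 there).
Comparing volumes since the last time a large job ran, and summing over classes with weights $2^{-i}$, are standard techniques; see~\cite{LR07,BLMP04}.
Our contribution is Lemma~\ref{lem:key} and its use in place of the rest of the analysis.

The simplest earlier route we know to a distortion-oblivious guarantee is that of~\cite{GKPW26} (see also the account in~\cite{GKLSY26}).
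It builds a \emph{reduced instance} by shrinking jobs in a way that preserves the algorithm's schedule.
It then bounds the excess volume of certain job sets in that instance, and turns these bounds into a feasible dual solution for a linear program with knapsack-cover inequalities.
Our Proposition~\ref{prop:volume} rests on the same elementary fact as the covering constraints of that program, which go back to Bansal and Pruhs~\cite{BP14}.
We apply it directly to the given input, so we need neither the reduction nor the dual solution.

The dual-fitting approach has since been extended to jobs that are revealed gradually~\cite{LSSS26} and to estimates that arrive late~\cite{GKLSY26}.
The latter work contains the present model as a special case, and replaces the reduced instance by ``effective'' classes and processing times.
We do not treat these more general models.

\paragraph{Paper Organization.}
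Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:zz} recalls \zza{} and contains the whole proof of the main theorem.
Appendix~\ref{sec:bal} treats \bal{}.

\section{Preliminaries}\label{sec:prelim}

The input is a finite set $Q$ of jobs.
A job $q$ has a release time, a processing time $p_q>0$, and an estimate $\tilde p_q>0$.
At the release time, the algorithm learns only $\tilde p_q$.
Let
\[
\mu_1:=\max\Bigl\{1,\max_q \frac{p_q}{\tilde p_q}\Bigr\},\qquad
\mu_2:=\max\Bigl\{1,\max_q \frac{\tilde p_q}{p_q}\Bigr\},\qquad
\mu:=\mu_1\mu_2 .
\]
A job is \emph{pending} if it has been released and is not complete.
Let $\delta(t)$ and $\delta^*(t)$ be the numbers of jobs pending at time $t$ in the algorithm and in a fixed optimal schedule.
The two total flow times are $\int\delta(t)\,dt$ and $\int\delta^*(t)\,dt$.
Unless we say otherwise, ``pending'' refers to the algorithm.

\begin{defn}[job class]
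The \emph{class} of a job $q$ is $\ell_q:=\lfloor\log_2\tilde p_q\rfloor$.
\end{defn}

Every job $q$ therefore satisfies
\begin{equation}\label{eq:size}
2^{\ell_q}/\mu_2\;\le\; p_q\;\le\; 2^{\ell_q+1}\mu_1 .
\end{equation}
For a set $X$ of jobs, we write $p(X):=\sum_{q\in X}p_q$ and $X_{\le i}:=\{q\in X:\ell_q\le i\}$.

\section{The ZigZag Algorithm}\label{sec:zz}

\subsection{The Algorithm}

We recall Algorithm~1 of~\cite{ALT22}.
A pending job is \emph{full} until the algorithm \emph{marks} it, and \emph{partial} afterwards.
Each partial job has a type: \zig{}, \zag{} or \zigzag{}.
The partial jobs form a stack, onto which a job is pushed when it is marked.
The \emph{parent} of a partial job is the job directly beneath it.
The machine always processes the top job, which leaves the stack when it completes.

Whenever the set of pending jobs changes, the following rules are applied until none has an effect.
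Here $q$ is the top job, and $q'$ is any pending job of minimum class.
\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\begin{enumerate}
\item \emph{The stack is empty.} If some job is pending, mark $q'$ as \zig{}.
\item \emph{$q$ is \zig{}.} If $\ell_{q'}<\ell_q$, mark $q'$ as \zag{}.
\item \emph{$q$ is \zag{}, with parent $z$.} If some full job has class in $[\ell_q,\ell_z]$, change the type of $q$ to \zigzag{}.
Otherwise, if at least two pending jobs have class less than $\ell_q$, mark $q'$ as \zig{}.
\item \emph{$q$ is \zigzag{}.} If $\ell_{q'}<\ell_q$, mark $q'$ as \zig{}.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{thm}\label{thm:main}
For every $\mu\ge1$, \zza{} is $(20\mu+2)$-competitive on inputs of distortion $\mu$.
\end{thm}

\subsection{Analysis}

Theorem~\ref{thm:main} follows by integrating the next inequality over time.

\begin{lem}\label{lem:local}
At every time $t$ we have $\delta(t)\le(20\mu+2)\,\delta^*(t)$.
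\end{lem}

Fix $t$.
Let $F$ and $P$ be the sets of full and partial jobs at $t$, and let $Q^*$ be the set of jobs pending at $t$ in the optimal schedule.

The releases and the algorithm's completions cut time into finitely many intervals $[a,b)$, which we call \emph{steps}.\footnote{Simultaneous events are handled together. If they are instead presented one at a time, allow steps of length zero; the proof is unaffected.}
The idle period before the first release counts as a step.
Within a step, neither the pending jobs nor the stack change.
Call a job \emph{strict} if it is never processed while a job of lower class is pending.

We record two consequences of the rules. The first is immediate.

\begin{obs}\label{obs:stack}
The machine is idle only when no job is pending.
A job is marked only if its class is minimum among the pending jobs and is less than that of every partial job.
Hence classes strictly decrease up the stack, and a job is processed in the step that begins when it is marked.
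\end{obs}

\begin{obs}\label{obs:skip}
Suppose that in some step $q$ is processed while a job $g$ of lower class is pending.
Then $q$ has a parent $z$, the job $z$ is strict, and $g$ and $q$ are the only pending jobs of class less than $\ell_z$.
\end{obs}
\begin{proof}
No rule has an effect during a step.
By rules 2 and 4, $q$ is \zag{}.
Its parent $z$ is therefore \zig{}, and is strict by rule 2.
By rule 3, no full job has class in $[\ell_q,\ell_z]$, and $g$ is the only pending job of class less than $\ell_q$.
\end{proof}

\subsubsection{Bounding Partial Jobs by Full Jobs}

\begin{lem}\label{lem:partial}
$|P|\le4|F|+2$.
\end{lem}
\begin{proof}
Let $q_1,\dots,q_h$ be the stack at $t$, from the bottom up.
The \zig{} jobs are exactly those in odd positions.
For odd $a$ with $3\le a\le h$, consider the type of $q_{a-1}$ when $q_a$ was marked.
If it was \zag{}, then a second full job had class in $[\ell_{q_a},\ell_{q_{a-1}})$ at that moment.
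If it was \zigzag{}, then a full job had class in $[\ell_{q_{a-1}},\ell_{q_{a-2}}]$ when $q_{a-1}$ changed type.
In either case that job is still full at $t$, since a job cannot be marked while the stack holds a job of equal or lower class.

So each of these intervals $[\ell_{q_a},\ell_{q_{a-2}}]$ contains the class of a job of $F$.
There are at least $(h-2)/2$ of them, and no class lies in more than two.
Thus $(h-2)/2\le2|F|$.
\end{proof}

\subsubsection{Bounding Full Jobs}\label{sec:full}

We now prove the following lemma, using nothing about the algorithm except Observations~\ref{obs:stack} and~\ref{obs:skip}.

\begin{lem}\label{lem:full}
$|F|\le4\mu\,|Q^*|$.
\end{lem}

\begin{defn}
For $J\subseteq Q$, let $\sigma(J)$ be the last step, up to and including the one containing $t$, in which no job of $J$ is processed.
Let $H(J)$ be the set of jobs of $J$ that are pending in that step.
\end{defn}

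\begin{prop}\label{prop:volume}
Let $V(J)$ be the total remaining processing time of the jobs of $J$ that are pending at $t$. Then
\[
p(F\cap J)\;\le\;V(J)\;\le\;p(Q^*\cap J)+p(H(J)).
\]
\end{prop}
\begin{proof}
The first inequality holds because full jobs are unprocessed.
The second is trivial if $\sigma(J)$ contains $t$.
Otherwise $\sigma(J)$ ends at a time $s\le t$; let $R$ be the set of jobs of $J$ released in $[s,t]$.
The algorithm spends all of $[s,t)$ on $J$, so $V(J)\le p(H(J))+p(R)-(t-s)$.
The optimum processes the jobs of $R\setminus Q^*$ entirely within $[s,t]$, so $p(R)-(t-s)\le p(R\cap Q^*)\le p(Q^*\cap J)$.
\end{proof}

For example, the step $\sigma(Q)$ is idle, so $H(Q)=\emptyset$ and
\begin{equation}\label{eq:total}
p(F)\le V(Q)\le p(Q^*).
\end{equation}

\begin{defn}[lag]
The \emph{lag} at class $i\in\mathbb Z$ is $D_i:=p(F_{\le i})-p(Q^*_{\le i})$.
\end{defn}

\begin{lem}\label{lem:key}
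Let $i\le j$. If $D_i>0$ and no job of $Q^*$ has class in $(i,j]$, then $D_j\le2^{i+1}\mu_1$.
\end{lem}
\begin{proof}
The assumptions give
\begin{equation}\label{eq:mono}
0<D_i\le D_{i+1}\le\dots\le D_j .
\end{equation}
Let $\sigma:=\sigma(Q_{\le i})$, so that every later step up to $t$ processes a job of class at most $i$.
We apply Proposition~\ref{prop:volume} to three sets $J$.

\medskip\noindent\textbf{First, $J=Q_{\le i}$.}
We get $p(H(J))\ge D_i>0$, so some job $g$ of class at most $i$ is pending in $\sigma$.
The machine is therefore busy in $\sigma$, with a job $q$ of class greater than $i$.
By Observation~\ref{obs:skip}, $q$ has a strict parent $z$.
Put $k:=\ell_z-1$.
Then $k>i$, and $g$ and $q$ are the only jobs of class at most $k$ pending in $\sigma$.

\medskip\noindent\textbf{Second, $J=Q_{\le k}$.}
The job $z$ was processed in the step that began when it was marked.
Every later step up to $t$ processes either $z$ or a job of $J$.
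This holds until the end of $\sigma$ because $z$ is on the stack, and afterwards because $i<k$.
So $\sigma(J)$ is a step that processes $z$.
Since $z$ is strict, $H(J)=\emptyset$, and we get $D_k\le0$.
By~\eqref{eq:mono}, it follows that $k>j$.

\medskip\noindent\textbf{Third, $J=Q_{\le j}\setminus\{q\}$.}
This set contains $Q_{\le i}$ but not $q$, so $\sigma(J)=\sigma$.
Since $j<k$, we have $H(J)=\{g\}$.
The job $q$ is not in $F$, so $F\cap J=F_{\le j}$.
We get $D_j\le p_g\le2^{i+1}\mu_1$, using~\eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:full}]
If $Q^*=\emptyset$, then $F=\emptyset$ by~\eqref{eq:total}, so assume $Q^*\neq\emptyset$.
From $\sum_{j\ge\ell}2^{-j-1}=2^{-\ell}$ and~\eqref{eq:size},
\begin{equation}\label{eq:sum}
\sum_{j\in\mathbb Z}\frac{D_j}{2^{j+1}}
=\sum_{q\in F}\frac{p_q}{2^{\ell_q}}-\sum_{q\in Q^*}\frac{p_q}{2^{\ell_q}}
\;\ge\;\frac{|F|}{\mu_2}-2\mu_1|Q^*| .
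\end{equation}
Let $c_1<\dots<c_m$ be the classes that occur in $Q^*$.
For $j\ge c_m$ we have $D_j\le0$ by~\eqref{eq:total}.
The other classes form the $m\le|Q^*|$ blocks $(-\infty,c_1),[c_1,c_2),\dots,[c_{m-1},c_m)$.

If a block contains a class of positive lag, let $i$ be the least one; it exists because the lag is zero below the lowest class in the input.
By Lemma~\ref{lem:key}, the block contributes at most
\[
\sum_{j\ge i}\frac{2^{i+1}\mu_1}{2^{j+1}}=2\mu_1
\]
to the left side of~\eqref{eq:sum}.
Any other block contributes at most $0$.
Hence $|F|/\mu_2-2\mu_1|Q^*|\le2\mu_1|Q^*|$, which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
If $\delta^*(t)=0$, then $V(Q)=0$ by~\eqref{eq:total}, so $\delta(t)=0$.
Otherwise, Lemmas~\ref{lem:partial} and~\ref{lem:full} give
\[
\delta(t)=|F|+|P|\le5|F|+2\le(20\mu+2)\,\delta^*(t).\qedhere
\]
\end{proof}

\section{Discussion and Open Problems}

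The logarithmic factor in the original bound for \zza{} came from the analysis alone.
Any stack algorithm that satisfies Observations~\ref{obs:stack} and~\ref{obs:skip} has at most $4\mu$ full jobs for each pending job of the optimum.
\zza{} and \bal{} are two ways to satisfy these conditions while keeping the number of partial jobs comparable to the number of full jobs.

We have not optimized the constants, and our bounds do not determine the best coefficient of $\mu$.
It would also be interesting to know whether Lemma~\ref{lem:key} has an analogue in the models of~\cite{LSSS26,GKLSY26}, where the class of a job changes over time.

\appendix

\section{The Balance Algorithm}\label{sec:bal}

This appendix applies the same proof to the algorithm of~\cite{GKPW26}.
It is not needed for Theorem~\ref{thm:main}.

\subsection{The Algorithm}

We state \bal{} in the form used in~\cite{LSSS26,GKLSY26}, specialized to jobs whose classes are fixed.
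It also keeps a stack of partial jobs and processes the top one.
It marks a full job of minimum class whenever both of the following hold:
\begin{enumerate}
\item the stack is empty, or that job has lower class than the top job;
\item at least a quarter of the pending jobs are full.
\end{enumerate}
With $f$ full jobs and $h$ partial jobs, the second condition reads $3f\ge h$.

\begin{thm}\label{thm:bal}
For every $\mu\ge1$, \bal{} is $(16\mu+4)$-competitive on inputs of distortion $\mu$.
\end{thm}

\subsection{Analysis}

Observation~\ref{obs:stack} is again immediate.
Number the stack positions $1,2,\dots$ from the bottom; a partial job keeps its position until it completes.

\begin{prop}\label{prop:reserve}
While a job $q$ is in position $a$, at least $(a-4)/3$ full jobs have class at least $\ell_q$.
\end{prop}
\begin{proof}
Just before $q$ was marked, at least $(a-1)/3$ jobs were full, including $q$.
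The others have class at least $\ell_q$, so they stay full while $q$ is on the stack.
\end{proof}

\begin{prop}\label{prop:balskip}
Observation~\ref{obs:skip} holds for \bal{}.
\end{prop}
\begin{proof}
Suppose that $q$, in position $h$, is processed while a job $g$ of lower class is pending.
The job $g$ is full; let $f\ge1$ be the number of full jobs.
No job is marked, so $3f\le h-1$.
Proposition~\ref{prop:reserve} applied to $q$ gives $f-1\ge(h-4)/3$.
Together these force $h=3f+1$.
In particular, every job whose position is not $1$ modulo $3$ is strict.

Thus $q$ has a parent $z$, in position $3f$, and $z$ is strict.
By Proposition~\ref{prop:reserve} applied to $z$, at least $\lceil(3f-4)/3\rceil=f-1$ full jobs have class at least $\ell_z$.
So $g$ is the only full job of class less than $\ell_z$, and $q$ is the only such partial job.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bal}]
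Fix $t$.
By Proposition~\ref{prop:balskip}, all of Section~\ref{sec:full} applies to \bal{}.
Hence $|F|\le4\mu\,\delta^*(t)$, and $\delta(t)=0$ if $\delta^*(t)=0$.
Proposition~\ref{prop:reserve}, applied to the top job if there is one, gives $|P|\le3|F|+4$.
So if $\delta^*(t)\ge1$, then $\delta(t)\le4|F|+4\le(16\mu+4)\,\delta^*(t)$.
Integrating over $t$ completes the proof.
\end{proof}

\end{document}
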